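\documentclass[a4paper,12pt]{article}

\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage[utf8]{inputenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\calC}{{\mathcal C}}
\newcommand{\calD}{{\mathcal D}}
\newcommand{\calE}{{\mathcal E}}
\newcommand{\calG}{{\mathcal G}}
\newcommand{\calM}{{\mathcal M}}
\newcommand{\calS}{{\mathcal S}}
\newcommand{\Ho}{{\rm Ho}}
\newcommand{\Ord}{{\rm Ord}}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rank}{rank}

\numberwithin{equation}{section}

\begin{document}

\title{Homotopy reflectivity and the weak Vop\v{e}nka principle: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
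\maketitle

\begin{abstract}
Casacuberta and Guti\'errez proved that the weak Vop\v{e}nka principle is equivalent to the existence of localizations at arbitrary classes of maps in simplicial sets, in spectra, or in presentable $\infty$-categories, and also to a reflectivity statement for triangulated categories. We give a short proof of all these equivalences from textbook facts. It does not assume Wilson's theorem on the semi-weak principle, the almost full embeddings of graphs into groups and abelian groups, or any splitting theorem for homotopy idempotents. When the principle fails, we write down a class of maps between Eilenberg--Mac\,Lane objects for which localization is impossible for reasons of cardinality.
\end{abstract}

\section*{Introduction}

The weak Vop\v{e}nka principle (WVP) asserts that no locally presentable category has a full subcategory isomorphic to $\Ord^{\rm op}$. It is a large-cardinal axiom, and it governs the reflectivity of limit-closed subcategories of locally presentable categories \cite[\S\,6.D]{AR}. Casacuberta and Guti\'errez \cite{CG} found that it plays the same role in homotopy theory, by showing that it is equivalent to each of the following statements.
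\begin{itemize}
\item[(a)] Every class of maps of simplicial sets admits a localization in the homotopy category. (Either the pointed or the unpointed version may be taken.)
\item[(b)] Every class of maps of spectra admits a localization in the homotopy category.
\item[(c)] Every class of morphisms in a presentable $\infty$-category admits a localization.
\item[(d)] If $\calM$ is a stable model category whose underlying category is locally presentable, then all full subcategories of $\Ho(\calM)$ that are closed under products and fibres are reflective.
\end{itemize}

Their proof draws on several substantial results. In one direction, Wilson's theorem \cite{Wilson} upgrades WVP to the semi-weak Vop\v{e}nka principle, which provides weak reflections \cite{AR1}. These are turned into reflections by splitting homotopy idempotents, with the help of \cite{FH} for spaces and \cite{Neeman} for spectra. For presentable $\infty$-categories, Lo Monaco \cite{LoMonaco} also obtained this implication, again through Wilson's theorem. In the other direction, one starts from a non-reflective orthogonality class of graphs and transports it along two almost full embeddings due to Prze\'zdziecki. The first, into groups, rests on Bass--Serre theory \cite{Prz1}. The second, into abelian groups, rests on Corner's realization theorem \cite{Corner,Prz2}; see also \cite{GP}. One must then identify the localization of an Eilenberg--Mac\,Lane space or spectrum.

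Here we prove the whole theorem without assuming any of these results. Section~\ref{existence} derives (a)--(d) together from a principle about products of graphs. Section~\ref{reverse} treats the failure of that principle, and the main savings occur there. First, a single rigidity statement refutes WVP and also supplies the maps at which localization will fail. Second, these maps are carried into abelian groups by a functor defined by explicit integrality conditions, so no realization theorem is needed. Third, the contradiction comes from counting: a localization would have arbitrarily large subgroups in its $H_1$ or its~$\pi_0$. Hence we never need to determine its homotopy type, and one family of abelian groups serves for all four statements.

Several ideas are borrowed. The structures in Subsection~\ref{truncations} are a variant of those of Wilson \cite[\S\,3]{Wilson}, and the induction showing their rigidity is his; what we add is that it applies to initial segments of the universe of any height, and thereby yields orthogonality relations. The maximal-support argument in Subsection~\ref{groups} is Prze\'zdziecki's \cite[Lemma~3.13]{Prz2}. Marking subspaces by divisibility at different primes is a classical device \cite[Chapter~XIII]{Fuchs}. The counting argument follows the familiar pattern by which free complete Boolean algebras are shown not to exist.

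\section{Preliminaries}

\subsection{Large-cardinal principles}

We work in ZFC. Classes are definable with parameters, assertions about all classes are schemas, and global choice is not used. We write $V=\bigcup_\alpha V_\alpha$ for the cumulative hierarchy, and $\rank x$ for the least $\alpha$ with $x\subseteq V_\alpha$.

An \emph{$n$-graph} is a set with an $n$-ary relation, whose members we call its \emph{tuples}. A homomorphism is a function carrying tuples to tuples. The $n$-graphs form a locally presentable category. For $n=2$ we speak of graphs, vertices and edges. We use two general facts about locally presentable categories: their coslice categories are locally presentable \cite[Proposition~1.57]{AR}, and each of them embeds fully into the category of graphs \cite[Theorem~2.65]{AR}.

We shall compare the following two principles. The second is the \emph{product reflection principle} of Bagaria and Wilson \cite{BW}.
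\begin{itemize}
\item[] WVP: No locally presentable category contains objects $X_r$, for $r\in\Ord$, with exactly one morphism $X_r\to X_s$ when $r\ge s$ and none when $r<s$.
\item[] PRP: Every class of graphs has a subset whose product admits a homomorphism to each member of the class.
\end{itemize}

\begin{lemma}
\label{products}
Assume {\rm PRP}. Then every class of objects in a locally presentable category has a subset whose product admits a morphism to each member of the class. Consequently {\rm WVP} holds.
\end{lemma}

\begin{proof}
Let $E$ be a full embedding into graphs. By PRP, the class contains a set of objects $D_i$ such that $\prod_i ED_i$ maps to $ED$ for every $D$ in the class. Since $E$ is full, the composite $E(\prod_iD_i)\to\prod_iED_i\to ED$ comes from a morphism $\prod_iD_i\to D$.

Apply this to a putative counterexample $\langle X_r\rangle$ to WVP. If $r$ bounds the indices occurring in the subset, then $X_r$ maps to the product, and hence to $X_{r+1}$. This is a contradiction.
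\end{proof}

\subsection{Orthogonality}

All $\infty$-categories are locally small, and full subcategories are closed under equivalences. For a class $\calS$ of morphisms in an $\infty$-category~$\calC$, let $\calS^\perp$ consist of the objects $D$ such that $\map(-,D)$ sends each member of $\calS$ to an equivalence. These objects are called \emph{$\calS$-local}, and they are closed under limits.

A \emph{reflection} of $X$ onto a full subcategory $\calD$ is a morphism $X\to L$ with $L\in\calD$ such that $\map(L,D)\to\map(X,D)$ is an equivalence for all $D\in\calD$. The fibres of this map are mapping spaces in $\calD_{X/}$, so a reflection is the same as an initial object of $\calD_{X/}$. On taking $\pi_0$ it gives a reflection in the homotopy category. We speak of a \emph{weak reflection} if the map is merely surjective on $\pi_0$ for all $D\in\calD$. An \emph{$\calS$-localization} is a reflection onto~$\calS^\perp$. Statements (a)--(c) ask that every object have one.

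In a model category $\calM$, these notions refer to the underlying $\infty$-category $\calM_\infty$. Its homotopy category is $\Ho(\calM)$, and it has small limits, given by homotopy limits \cite[Chapter~7]{Cisinski}. In particular, a product of fibrant objects of $\calM$ is also their product in~$\calM_\infty$. Every presentable $\infty$-category is equivalent to $\calM_\infty$ for a model category $\calM$ whose underlying category is locally presentable \cite[A.3.7.6]{Lurie}. For spectra we use any such model, for instance symmetric spectra.

\section{From products to reflections}
\label{existence}

The next lemma is the $\infty$-categorical form of Freyd's initial object theorem. It was proved by a cofinality argument in \cite[Proposition~2.3.2]{NRS}. We give a short proof based on Freyd's original use of equalizers \cite[V.6]{MacLane}, with cotensors used as in \cite[\S\,2.2]{NRS}.

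\begin{lemma}
\label{initial}
Let $\calE$ be an $\infty$-category with small limits. If some object $w$ admits a morphism to every object, then $\calE$ has an initial object.
\end{lemma}

\begin{proof}
Choose representatives $a_i$ for all homotopy classes of endomorphisms of~$w$, and let $v\to w$ be the equalizer of $(a_i)\colon w\to\prod_iw$ and the diagonal. Composing with any morphism $w\to v$, we obtain $e\colon w\to w$ such that $ae\simeq e$ for every endomorphism~$a$. Given $f,g\colon w\to y$, mapping $w$ into their equalizer produces an endomorphism $a$ with $fa\simeq ga$. Therefore
\[
fe\simeq fae\simeq gae\simeq ge.
\]

Now fix $y$ and put $K=\map(w,y)$, which is nonempty. The identity of $K$ and a constant self-map of $K$ correspond to two morphisms $w\to y^K$. These become homotopic after composition with~$e$, so $e^*\colon K\to K$ is homotopic to a constant. It follows that the colimit of the sequence of functors
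\[
\map(w,-)\stackrel{e^*}{\longrightarrow}\map(w,-)\stackrel{e^*}{\longrightarrow}\cdots
\]
is the terminal functor $*$ from $\calE$ to spaces.

Let $z$ be the limit of the tower $\cdots\stackrel{e}{\to}w\stackrel{e}{\to}w$. The limit cone induces a natural transformation $*\to\map(z,-)$, which exhibits $*$ as a retract of $\map(z,-)$. By the Yoneda lemma, this retract comes from a coherent idempotent on~$z$, and coherent idempotents split in any $\infty$-category with small limits \cite[\S\,4.4.5]{Lurie}. Thus $*$ is corepresentable, that is, $\calE$ has an initial object.
\end{proof}

\begin{theorem}
\label{forward}
Assume {\rm PRP}. Let $\calM$ be a model category whose underlying category is locally presentable, and let $\calD$ be a full subcategory of $\calM_\infty$ closed under small limits. Then every object has a reflection onto~$\calD$. In particular, {\rm (a)--(d)} hold.
\end{theorem}

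\begin{proof}
Let $X$ be an object, which we may take to be cofibrant. In the locally presentable category $(X\downarrow\calM)$, consider the class of all morphisms $X\to D$ with $D$ fibrant and in~$\calD$. Every object of $\calD_{X/}$ is equivalent to one of these. By Lemma~\ref{products}, some product $X\to\prod_iD_i$ of members of the class maps to all of them. Since the $D_i$ are fibrant, $\prod_iD_i$ lies in~$\calD$. Moreover, $\calD_{X/}$ has small limits, computed in~$\calD$. Hence $\calD_{X/}$ has an initial object by Lemma~\ref{initial}.

Taking $\calD=\calS^\perp$ proves (a), (b) and~(c). In the stable case, the pullback of $f\colon A\to C$ and $g\colon B\to C$ is the fibre of $(f,-g)\colon A\times B\to C$. Hence a full subcategory closed under products and fibres is closed under products and pullbacks, and so under all small limits. This proves~(d).
\end{proof}

\section{Reverse implications}
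\label{reverse}

It remains to show that, if PRP fails, then WVP and each of (a)--(d) fail as well.

\subsection{Truncations of the universe}
\label{truncations}

For an ordinal $\beta$, define $\tau_\beta\colon V\to V_{\beta+1}$ by $\tau_\beta(x)=x\cap V_\beta$. This function is the identity on $V_{\beta+1}$, and it sends an ordinal $r$ to $\min(r,\beta)$. A $6$-ary class relation $R$ on $V$ determines two families of $6$-graphs,
\[
B_\gamma=\big(V_\gamma,\ R\cap (V_\gamma)^6\big)
\qquad\text{and}\qquad
Y_\beta=\big(V_{\beta+1},\ \tau_\beta(R)\big),
\]
where $\tau_\beta$ is applied coordinatewise. By construction, $\tau_\beta$ is a homomorphism $B_\gamma\to Y_\beta$ for all $\beta$ and~$\gamma$. Following Wilson \cite{Wilson}, we use a failure of PRP to prevent homomorphisms from raising ordinals, and membership to exclude all other possibilities.

\begin{proposition}
\label{rigid}
If {\rm PRP} fails, then there are a relation $R$ and a proper class $\Lambda$ of nonzero limit ordinals such that, for all $\beta,\gamma\in\Lambda$, every element of $B_\gamma$ occurs in a tuple of $B_\gamma$, and $\tau_\beta$ is the only homomorphism $B_\gamma\to Y_\beta$.
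\end{proposition}

\begin{proof}
Let $\calG$ be a counterexample to PRP. Every graph in $\calG$ has an edge. Otherwise, $\calG$ would either contain the empty graph, or consist of nonempty graphs one of which has no edges, and in both cases one member would map to all. Let $P_\alpha$ be the product of the graphs in $\calG\cap V_\alpha$, whose vertices are the functions $f$ choosing a vertex $f(G)$ of each such~$G$. Then $P_\alpha$ also has an edge.

Since $P_\alpha$ does not map to every member of $\calG$, there is a least $\alpha'>\alpha$ such that $P_\alpha$ does not map to~$P_{\alpha'}$. Put $c(0)=0$ and $c(r+1)=c(r)'$, take suprema at limit ordinals, and write $\Pi_r=P_{c(r)}$. For $r<s$, the graph $\Pi_s$ projects to $\Pi_{r+1}$, so
\begin{equation}
\label{nomaps}
\text{there is no homomorphism $\Pi_r\to\Pi_s$ if $r<s$.}
\end{equation}
Let $\Lambda$ be the proper class of nonzero limit ordinals fixed by~$c$. If $\beta\in\Lambda$, then a pair $(G,f(G))$ lies in $V_\beta$ exactly when $G$ does. Thus $\tau_\beta$ acts on $\Pi_r$ as the projection $\Pi_r\to\Pi_{\min(r,\beta)}$. Also, all vertices of $\Pi_r$ lie in $V_\beta$ when $r<\beta$. Define
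\[
R=\{(r,x,y,z,f,g)\mid r=\rank x,\ x\in y,\ x\notin z,\ \text{$(f,g)$ is an edge of $\Pi_r$}\}.
\]
Applying $\tau_\beta$, we see that every tuple $(r,x,y,z,f,g)$ of $Y_\beta$ satisfies
\begin{equation}
\label{tuples}
\begin{gathered}
\rank x\le r\le\beta,\quad\text{$(f,g)$ is an edge of $\Pi_r$,}\\
\text{and, if $r<\beta$, then $x\in y$ and $x\notin z$.}
\end{gathered}
\end{equation}

Let $\beta,\gamma\in\Lambda$. If $x\in V_\gamma$ has rank $r$ and $(f,g)$ is any edge of $\Pi_r$, then
\begin{equation}
\label{test}
(r,x,\{x\},\emptyset,f,g)
\end{equation}
is a tuple of $B_\gamma$. This proves the first claim. For the second, let $j\colon B_\gamma\to Y_\beta$ be a homomorphism. Taking $x=r$ in \eqref{test} shows that $j(r)$ is an ordinal at most $\beta$ for each $r<\gamma$, and that $j$ carries edges of $\Pi_r$ to edges of $\Pi_{j(r)}$. Sending the isolated vertices anywhere, we obtain a homomorphism $\Pi_r\to\Pi_{j(r)}$. Hence $j(r)\le\min(r,\beta)$ by~\eqref{nomaps}.

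We now prove that $j(y)=\tau_\beta(y)$ by induction on $s=\rank y$. Put $m=\min(s,\beta)$. By \eqref{tuples} and \eqref{test} we have $\rank j(y)\le j(s)\le m$, so $j(y)\subseteq V_m$. Let $x\in V_m$ have rank~$r$. Then $j(x)=x$ by induction, and $j(r)\le r<\beta$. Choose an edge $(f,g)$ of~$\Pi_r$. If $x\in y$, applying $j$ to the tuple $(r,x,y,\emptyset,f,g)$ gives $x\in j(y)$ by~\eqref{tuples}. If $x\notin y$, applying it to $(r,x,\{x\},y,f,g)$ gives $x\notin j(y)$. Therefore $j(y)=y\cap V_m=\tau_\beta(y)$.
\end{proof}

The following known equivalence \cite{Wilson,BW} is a formal consequence.

\begin{corollary}
\label{wvp}
{\rm WVP} is equivalent to {\rm PRP}.
\end{corollary}

\begin{proof}
One implication is in Lemma~\ref{products}. Suppose that PRP fails, let $\beta,\gamma\in\Lambda$, and pick $\delta\in\Lambda$ above both. Any homomorphism $j\colon Y_\gamma\to Y_\beta$ satisfies $j\tau_\gamma=\tau_\beta$ on $B_\delta$, by Proposition~\ref{rigid}. As $\tau_\gamma\colon B_\delta\to Y_\gamma$ is surjective, there is at most one such~$j$. If $\gamma\ge\beta$, then $\tau_\beta$ is one, because $\tau_\beta\tau_\gamma=\tau_\beta$. If $\gamma<\beta$ there is none, since $\tau_\gamma$ identifies the ordinals $\gamma$ and $\beta$ while $\tau_\beta$ does not. Thus the $Y_\beta$, for $\beta\in\Lambda$ in increasing order, violate WVP.
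\end{proof}

\subsection{Passage to abelian groups}
\label{groups}

For a $6$-graph $B$, let $B^*$ be the set of finite sequences in~$B$, including the empty sequence~$\varepsilon$. Let $B^\dagger$ be the set of infinite sequences $(x_0,x_1,\dots)$ obtained by concatenating tuples of~$B$. Form the rational vector space
\[
W(B)=\QQ[B^\dagger]\oplus\QQ[B^*],
\]
with the elements of $B^\dagger$ and $B^*$ as its basis. Each finite sequence $\sigma$ of natural numbers gives a linear map $\pi_\sigma\colon\QQ[B^\dagger]\to\QQ[B^*]$, defined on the basis by $x\mapsto x\circ\sigma$. Label the countably infinite list of linear maps
\[
(u,v)\mapsto u,\qquad (u,v)\mapsto v,\qquad (u,v)\mapsto v-\pi_\sigma(u)\quad\text{(for all $\sigma$)}
\]
as $\rho_p$, where $p$ runs through all primes and the labelling is independent of~$B$. Writing $\ZZ_{(p)}$ for the rationals with denominator prime to~$p$, define
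\[
A(B)=\{w\in W(B)\mid \text{for every $p$, all coordinates of $\rho_p(w)$ lie in $\ZZ_{(p)}$}\}.
\]
This is a subgroup of $W(B)$ containing all vectors with integer coordinates. A homomorphism $h\colon B\to Y$ acts termwise on sequences, and the resulting linear map $h_*$ commutes with every~$\rho_p$. So $A$ is a functor to abelian groups, and it preserves injections.

\begin{proposition}
\label{linear}
Let $B$ be a nonempty $6$-graph in which every element occurs in a tuple. If there is exactly one homomorphism $h\colon B\to Y$, then $\Hom(A(B),A(Y))$ is infinite cyclic, generated by~$h_*$.
\end{proposition}

\begin{proof}
A homomorphism $\Phi\colon A(B)\to A(Y)$ extends uniquely to a linear map $W(B)\to W(Y)$. If $w$ has integer coordinates and $\rho_p(w)=0$, then $w/p^n\in A(B)$ for all~$n$. The coordinates of $\rho_p\Phi(w)$ then lie in $\bigcap_np^n\ZZ_{(p)}=0$. Hence $\Phi$ preserves the kernel of each~$\rho_p$. These kernels are the two summands and the graphs of the maps~$\pi_\sigma$. Therefore $\Phi$ preserves both summands and commutes with every~$\pi_\sigma$.

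Taking $\sigma$ empty shows that $\Phi(\varepsilon)=\lambda\varepsilon$ for some $\lambda\in\QQ$. Put $\Psi=\Phi-\lambda h_*$, so that
\begin{equation}
\label{commute}
\Psi(\varepsilon)=0\qquad\text{and}\qquad\Psi(x\circ\sigma)=\pi_\sigma\Psi(x)\quad\text{for all $x\in B^\dagger$ and all $\sigma$.}
\end{equation}
We claim that $\Psi=0$. For $a\in B^*$, let $S(a)\subseteq Y^*$ be the support of~$\Psi(a)$. By the hypothesis on $B$, any countably many members of $B^*$ can be written in the form $x\circ\sigma$ with a common $x\in B^\dagger$, and $x$ may be chosen to begin with any given tuple. Hence \eqref{commute} has the following consequences, where juxtaposition denotes concatenation.
\begin{itemize}
\item[(i)] The sizes of the sets $S(a)$ have a finite upper bound. Indeed, for any countably many $a$ they are bounded by the size of the support of a single~$\Psi(x)$.
\item[(ii)] The members of $S(a)$ have the same length as~$a$. If $\theta$ is a finite list of positions of $a$, with repetitions allowed, then $\Psi(a\circ\theta)$ is obtained from $\Psi(a)$ by the substitution $b\mapsto b\circ\theta$. So every member of $S(a\circ\theta)$ is $b\circ\theta$ for some $b\in S(a)$. Taking $\theta$ empty, the coefficients of $\Psi(a)$ add up to zero.
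\item[(iii)] If $e$ is a tuple of $B$, then every member of $S(ae)$ ends with a tuple of~$Y$. To see this, write $ae=x\circ\sigma$, where $x$ begins with $e$ and $\sigma$ ends with $0,\dots,5$.
\end{itemize}

Choose $a$ such that $S(a)$ has maximal size, and suppose that it has an element~$b$. For any $a'\in B^*$, each member of $S(a)$ is an initial segment of some member of $S(aa')$ by~(ii), and of exactly one by maximality. Define $F(a')\in Y^*$ by letting $bF(a')$ be the member of $S(aa')$ that extends~$b$.

If $a'_i$ is the $i$th term of $a'$, then, by (ii), $bF(a'_i)$ arises from some member of $S(aa')$ by deleting the positions that correspond to the other terms of~$a'$. That member extends $b$, so it is $bF(a')$. Hence $F(a'_i)$ is the $i$th term of $F(a')$. Thus $F$ is given termwise by a function $B\to Y$, which is a homomorphism by~(iii) and so equals~$h$. Finally, (ii) shows that every member of $S(aa)$ has the form $b'b'$, whence $b=F(a)=h(a)$. So $S(a)$ has exactly one element. This is impossible, because the coefficients of $\Psi(a)$ add up to zero.

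Consequently $\Psi$ vanishes on $B^*$, and $\pi_\sigma\Psi(x)=0$ for all $x\in B^\dagger$ and all~$\sigma$. For $\sigma=(0,\dots,n)$ with $n$ large, $\pi_\sigma$ is injective on the finite support of~$\Psi(x)$. Hence $\Psi(x)=0$, and the claim is proved.

We have shown that $\Phi=\lambda h_*$. For each prime $p$ there is a basis vector $w$ of $W(B)$ such that $\rho_p(h_*w)$ is a basis vector: take any $w\in B^\dagger$ if $\rho_p$ is the first projection, and $w=\varepsilon$ otherwise. Since $\lambda h_*w\in A(Y)$, we get $\lambda\in\ZZ_{(p)}$ for every~$p$, so $\lambda\in\ZZ$. Moreover, $h_*$ has infinite order because $h_*(\varepsilon)=\varepsilon$.
\end{proof}

\subsection{Simplicial sets and spectra}

\begin{theorem}
\label{converse}
Suppose that {\rm PRP} fails. Then in simplicial sets, in pointed simplicial sets, and in spectra, there are a class of maps $\calS$ and an object that has no weak reflection onto~$\calS^\perp$. In particular, each of {\rm (a)--(d)} is false.
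\end{theorem}

\begin{proof}
For an abelian group $G$, let $KG$ denote $K(G,1)$ in the two unstable cases and the Eilenberg--Mac\,Lane spectrum $HG$ in the stable case. Let $T$ denote $H_1(-;\ZZ)$ or $\pi_0$, respectively, so that $TKG\cong G$ naturally. For pointed simplicial sets and for spectra, $\map(KG,KG')$ is equivalent to the discrete set $\Hom(G,G')$. For unpointed simplicial sets, it fibres over the connected space $KG'$, by evaluation at the basepoint, with this set as its fibre. In all three cases, therefore, a homomorphism inverted by $\Hom(-,G')$ induces a map inverted by $\map(-,KG')$.

Take $\Lambda$, $B_\gamma$ and $Y_\beta$ as in Proposition~\ref{rigid}, and let $\gamma_0$ be the least element of~$\Lambda$. For $\gamma\in\Lambda$, applying $KA$ to $B_{\gamma_0}\subseteq B_\gamma\stackrel{\tau_\gamma}{\longrightarrow}Y_\gamma$ gives maps
\[
X=KA(B_{\gamma_0})\stackrel{i_\gamma}{\longrightarrow}KA(B_\gamma)\stackrel{k_\gamma}{\longrightarrow}KA(Y_\gamma).
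\]
Here $Tk_\gamma$ is injective, because $\tau_\gamma$ is injective on~$V_\gamma$. Put $\calS=\{i_\gamma\mid\gamma\in\Lambda\}$. By Propositions \ref{rigid} and~\ref{linear}, for all $\beta,\gamma\in\Lambda$ the restriction map
\[
\Hom\big(A(B_\gamma),A(Y_\beta)\big)\longrightarrow\Hom\big(A(B_{\gamma_0}),A(Y_\beta)\big)
\]
is a map of infinite cyclic groups that sends the generator $(\tau_\beta)_*$ to the generator $(\tau_\beta)_*$. Hence it is bijective, and every $KA(Y_\beta)$ is $\calS$-local.

Suppose that $\ell\colon X\to L$ is a weak reflection onto $\calS^\perp$, and let $\gamma\in\Lambda$. Since $L$ is $\calS$-local, $\ell\simeq m\,i_\gamma$ for some $m\colon KA(B_\gamma)\to L$. Since $KA(Y_\gamma)$ is $\calS$-local, $k_\gamma i_\gamma\simeq n\,\ell$ for some $n\colon L\to KA(Y_\gamma)$. Then $nm\,i_\gamma\simeq k_\gamma i_\gamma$, and locality of $KA(Y_\gamma)$ gives $nm\simeq k_\gamma$. It follows that
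\[
Tm\colon A(B_\gamma)\longrightarrow TL
\]
is injective. But $A(B_\gamma)$ contains a basis vector for each element of~$V_\gamma$, so the group $TL$ has cardinality at least $|V_\gamma|$ for all $\gamma\in\Lambda$. This is absurd.

This refutes (a) and~(b). It also refutes (c), as spectra form a presentable $\infty$-category, and (d), as the class $\calS^\perp$ of spectra is closed under products and fibres.
\end{proof}

\begin{theorem}[Casacuberta--Guti\'errez]
Each of the statements {\rm (a)}, {\rm (b)}, {\rm (c)} and {\rm (d)} is equivalent to the weak Vop\v{e}nka principle.
\end{theorem}

\begin{proof}
Each is equivalent to PRP by Theorems \ref{forward} and~\ref{converse}, and PRP is equivalent to WVP by Corollary~\ref{wvp}.
\end{proof}

\end{document}
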